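\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\title[Very strong exceptional collections on Fano threefolds]{Very strong exceptional collections on Fano threefolds of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the very strong exceptional collections on all smooth complex Fano threefolds of Picard rank one. Each of them is part of a collection obtained from the standard one by mutations, rotations and twists. In particular, all maximal ones have equivalent orthogonals, which gives an intrinsic definition of the Kuznetsov component. When $(-K)^{3}\geq 10$, we deduce that an exceptional bundle $E$ is constructive if and only if $\mathrm{Ext}^{1}(E,E(-K))=0$.
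\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main theorems}
On a del Pezzo surface every exceptional collection can be completed to a full one, and any two full collections are related by mutations \cite{KO95}. For Fano threefolds the known transitivity theorems concern collections that are already full. On $\PP^{3}$, the quadric $Q^{3}$, $V_{5}$ and $V_{22}$, transitivity was proved in $K$-theory by Nogin \cite{Nog94}, for collections of bundles by Polishchuk \cite{Pol11}, and for arbitrary full collections by Nordskova and Van den Bergh \cite{NV24}. As the last authors point out, this does not say whether a given exceptional bundle belongs to a full collection.

The other thirteen families of Picard rank one have no full collection. There one chooses a short standard collection and studies its orthogonal, the \emph{Kuznetsov component} \cite{Kuz09}. The Jordan--H\"older property fails for derived categories in general \cite{Kuz13, Kra24}, so it is not clear how much this category depends on the choice.

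In this paper we solve the completion and uniqueness problems, in all seventeen families, for the following class of collections. Let $Y$ be a smooth complex Fano threefold and let $L=-K_{Y}$. An exceptional collection $(E_{1},\dots,E_{m})$ of vector bundles on $Y$ is \emph{very strong} if
$$\Ext^{p}(E_{i},E_{j}(kL))=0\qquad\text{for all } i,j, \text{ all } p>0 \text{ and all } k\geq 0.$$
Equivalently, the pullback of $\bigoplus E_{i}$ to the total space of the canonical bundle has no higher self-extensions. The full collections of this kind are the ones that generate geometric helices \cite{BP93, BS10}. We assume nothing about the length $m$, and the main difficulty is the case $m=1$.

Suppose that $\Pic(Y)=\ZZ H$ with $H$ ample. We sort the families \cite{IP99} into three types, and fix a \emph{standard collection} for each (see \cite{Kuz09, BKM24, NV24}).
\begin{itemize}
\item[(I)] $\PP^{3}$, $Q^{3}$, $V_{5}$ and $V_{22}$. The standard collection is the usual full collection of four vector bundles, one of which is $\OO_{Y}$.
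\item[(II)] Quartic double solids, cubic threefolds and intersections of two quadrics, with the standard collection $(\OO_{Y}(-H),\OO_{Y})$. Also the threefolds of index one and genus $6,7,8,9,10$, with the standard collection $(\mathcal{U},\OO_{Y})$, where $\mathcal{U}$ is the Mukai bundle of rank $2,5,2,3,2$ respectively.
\item[(III)] The five families with $L^{3}\leq 8$. These are the threefolds of index one and genus at most $5$, with the standard collection $(\OO_{Y})$, and the double Veronese cones, with the standard collection $(\OO_{Y}(-H),\OO_{Y})$.
\end{itemize}
We consider three moves on exceptional collections, always ignoring shifts: mutation of an adjacent pair, the \emph{rotation} $(E_{1},\dots,E_{m})\mapsto(E_{2},\dots,E_{m},E_{1}(L))$, and twisting all members by $\OO_{Y}(H)$. Two collections are \emph{equivalent} if they are connected by these moves and their inverses. A bundle is \emph{constructive} if it belongs to a collection equivalent to the standard one.

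\begin{theorem}[Theorem \ref{main}]\label{mainintro}
Let $Y$ be of type \textup{I} or \textup{II}. An exceptional collection of vector bundles on $Y$ is very strong if and only if it is a subcollection of a collection equivalent to the standard one.
\end{theorem}

For a single bundle only one vanishing is needed. It is the condition under which Polishchuk \cite[Theorem 1.2]{Pol11} showed that an exceptional bundle is determined by its class.

\begin{corollary}[Corollary \ref{single}]\label{singleintro}
Let $Y$ be of type \textup{I} or \textup{II}. An exceptional bundle $E$ on $Y$ is constructive if and only if $\Ext^{1}(E,E(L))=0$.
\end{corollary}

\begin{theorem}[Theorem \ref{small}]\label{smallintro}
Let $Y$ be of type \textup{III}. The very strong collections on $Y$ are the twists of the subcollections of the standard collection.
\end{theorem}

Each move replaces $\langle E_{1},\dots,E_{m}\rangle^{\perp}$ by an equivalent category. Hence Theorems \ref{mainintro} and \ref{smallintro} have the following consequence, where maximal means maximal under inclusion.

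\begin{corollary}
On any smooth complex Fano threefold of Picard rank one, the orthogonal of every maximal very strong collection is equivalent to the orthogonal of the standard collection. In type \textup{I} every maximal very strong collection is full.
\end{corollary}

We do not prove that every exceptional bundle in types I and II satisfies $\Ext^{1}(E,E(L))=0$. Corollary \ref{singleintro} shows that this vanishing is equivalent to the constructivity of all exceptional bundles. In type III it can fail: a general threefold of genus $4$ carries exceptional bundles of rank $2$ \cite{BKM24}, and these violate it by Theorem \ref{small}.

\subsection{Outline of the paper}
Following Zube, Nogin and Polishchuk \cite{Zub90, Nog94, Pol11}, we restrict to an anticanonical $K3$ surface $X$ of Picard rank one. Spherical bundles on $X$ can be drawn as points of the hyperbolic plane \cite{Kaw12, BB17}. In Section \ref{chords} we show that $\Ext^{1}$ between two of them vanishes exactly when no third one lies on or above the segment joining them. The proof uses Bridgeland stability, as do the computations of cohomology in \cite{CNY23, Liu22}. In Section \ref{extension} we give a criterion for a bundle on $X$ to extend to $Y$. For Mukai bundles this extension problem is solved in \cite{BKM24}.

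Section \ref{partners} contains the main construction. A very strong bundle $E$ determines a geodesic, and we show that the spherical bundles closest to it from below extend to $Y$ and form exceptional pairs with $E$. Unless $E$ is a line bundle, one of them has smaller rank than $E$. In Section \ref{results} we prove Theorem \ref{mainintro} by induction on the rank, using an inequality in the style of Dr\'ezet and Le Potier \cite{DLP85}. Section \ref{smalldegree} treats type III.

\section{Preliminaries}

Write $L=wH$, $L^{3}=2\kappa$ and $n=\kappa/w^{2}$. By the classification \cite{IP99}, the possibilities are
\begin{equation}\label{list}
w=1,\ \kappa\in\{1,\dots,9,11\};\qquad w=2,\ \kappa\in\{4,8,12,16,20\};\qquad (w,\kappa)=(3,27),\ (4,32).
\end{equation}
Types I and II are the cases with $\kappa\geq5$. In these cases $n\geq 2$ and $L$ is very ample, so by the Noether--Lefschetz theorem \cite{Moi67} a very general $X\in|L|$ is a $K3$ surface with $\Pic(X)=\ZZ H$. Until Section \ref{smalldegree} we fix a smooth $X\in |L|$ with $\Pic(X)=\ZZ H$. On $X$ we have $H^{2}=2n$. We write $\Ext_{X}$ and $\chi_{X}$ on $X$, and $\Ext$ and $\chi$ on $Y$.

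\begin{definition}
An object $S\in \mathcal{D}^{b}(X)$ is \emph{spherical} if $\Ext^{*}_{X}(S,S)=\CC\oplus\CC[-2]$. A \emph{root} is a Mukai vector $(r,cH,s)$ with $r>0$ and $rs=nc^{2}+1$.
\end{definition}

The rank $r$ of a root is prime to $c$ and to $n$. The Mukai vector of a spherical object is a root up to sign.

\begin{lemma}[\cite{Muk87, Yos99}, see \cite{BB17}]
Every spherical sheaf on $X$ is a slope stable vector bundle, and every root is the Mukai vector of exactly one spherical sheaf.
\end{lemma}

We use the same letter for a root and its bundle. For vector bundles $F,G$ on $Y$ there is a long exact sequence
\begin{equation}\label{les}
\cdots\to\Ext^{p}(F,G(-L))\to\Ext^{p}(F,G)\to\Ext^{p}_{X}(F|_{X},G|_{X})\to\Ext^{p+1}(F,G(-L))\to\cdots.
\end{equation}
Together with Serre duality it shows that an exceptional bundle on $Y$ restricts to a root \cite{Zub90}.

To a Mukai vector $(r,cH,s)$ with $r\neq0$ we attach the coordinates
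$$x=\frac{c}{wr},\qquad q=\frac{s}{\kappa r},$$
and we call $x$ its \emph{slope}. A root is determined by its slope, and satisfies $q=x^{2}+y^{2}$ with $y=1/(r\sqrt{\kappa})$. We identify it with the point $z=x+iy$ of the upper half plane. In the coordinates $(x,q)=(x,|z|^{2})$ hyperbolic geodesics are straight lines, and a semicircle centered at $x_{0}$ has gradient $dq/dx=2x_{0}$. For roots $A,B$, Riemann--Roch gives
\begin{equation}\label{chi}
\chi_{X}(A,B)=\frac{(x_{A}-x_{B})^{2}+y_{A}^{2}+y_{B}^{2}}{y_{A}y_{B}}=2\cosh \operatorname{dist}(A,B).
\end{equation}
In particular $\chi_{X}(A,B)\geq3$ when $A\neq B$. By stability and Serre duality,
\begin{equation}\label{hom}
\Hom_{X}(A,B)\neq0\iff x_{A}\leq x_{B}.
\end{equation}
We write $A+k$ for $A(kL)$, since this twist translates $z$ by $k$. The vector $\rho_{A}(B)=\chi_{X}(A,B)A-B$ is a root, and its rank satisfies
\begin{equation}\label{rank}
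r_{B}\cdot r_{\rho_{A}(B)}=\kappa r_{A}^{2}r_{B}^{2}(x_{A}-x_{B})^{2}+r_{A}^{2}.
\end{equation}
On the half plane, $\rho_{A}$ is the half turn $z\mapsto x_{A}-y_{A}^{2}/(z-x_{A})$ about $A$.

For $\beta\in\mathbb{R}$, let $\mathcal{A}_{\beta}$ be the tilt of $\mathrm{Coh}(X)$ at the slope $\beta$. Its objects have cohomology only in degrees $-1$ and $0$. The sheaf $\mathcal{H}^{-1}$ is torsion free with Harder--Narasimhan slopes at most $\beta$, and $\mathcal{H}^{0}$ modulo torsion has Harder--Narasimhan slopes greater than $\beta$.

\begin{lemma}[{\cite[Sections 6, 7 and 11]{Bri08}}]\label{bridgeland}
Let $p$ be a point of the upper half plane with real part $\beta$. Suppose that no root is equal to $p$ or lies vertically above it. Then $Z_{p}(v)=\langle e^{pL},v\rangle$ and $\mathcal{A}_{\beta}$ form a stability condition $\sigma_{p}$.
\end{lemma}

In our coordinates $Z_{p}(v)=\kappa r\big(2(x-\beta)p-(q-|p|^{2})\big)$. Consider an object of $\mathcal{A}_{\beta}$ of nonzero rank. If $x=\beta$, its phase is $1$. Otherwise its phase is less than $1$, and is an increasing function of the gradient of the line joining $p$ to $(x,q)$.

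\begin{lemma}[\cite{HMS08, Huy12}]\label{mukai}
All $\sigma_{p}$-stable factors of a spherical object are spherical.
\end{lemma}

Finally we recall what is known about full collections.

\begin{theorem}[\cite{Bon89, BP93, Pol11}, see also \cite{NV24}]\label{helix}
Let $Y$ be of type \textup{I}. Every full exceptional collection of vector bundles on $Y$ is very strong. Its mutations and rotations are, up to shifts, again full exceptional collections of vector bundles. Any two such collections are related by mutations.
\end{theorem}

\section{Chords between spherical bundles}\label{chords}

In this section we read off $\Ext^{1}_{X}$ and mutations of spherical bundles from their positions.

\begin{definition}
Let $A,B$ be roots with $x_{A}<x_{B}$. The \emph{chord} $[A,B]$ is the geodesic segment joining them. It is \emph{clear} if every root $V$ with $x_{A}<x_{V}<x_{B}$ lies strictly below it.
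\end{definition}

\begin{lemma}\label{chain}
If $[V_{0},V_{1}],\dots,[V_{k-1},V_{k}]$ are clear chords with strictly increasing gradients, then $[V_{0},V_{k}]$ is clear.
\end{lemma}

\begin{proof}
In the coordinates $(x,q)$ the chords form the graph of a convex function. Away from its endpoints this graph lies strictly below $[V_{0},V_{k}]$ when $k\geq 2$.
\end{proof}

The chord $[S,S+1]$ has gradient $2x_{S}+1$. So if it is clear, then $[S,S+k]$ is clear for all $k\geq1$.

\begin{lemma}\label{stable}
Let $p$ be as in Lemma \ref{bridgeland}, and let $\ell$ be a non-vertical line through $p$.
\begin{enumerate}
\item Let $B\in\ell$ be a root with $x_{B}>\beta$. If every root with slope in $(\beta,x_{B})$ lies on or below $\ell$, then $B$ is $\sigma_{p}$-semistable. If they all lie strictly below $\ell$, then $B$ is stable.
\item Let $A\in\ell$ be a root with $x_{A}<\beta$. If every root with slope in $(x_{A},\beta)$ lies strictly below $\ell$, then $A[1]$ is $\sigma_{p}$-stable.
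\end{enumerate}
\end{lemma}

\begin{proof}
Let $U\subset B$ be a stable subobject of maximal phase in $\mathcal{A}_{\beta}$. It is a sheaf, and it is spherical by Lemma \ref{mukai}. So it is a root with $\beta<x_{U}\leq x_{B}$. Its phase is at least that of $B$, so it lies on or above $\ell$. This gives (1). Dually, a stable quotient of $A[1]$ of minimal phase is $K[1]$ for a root $K$ with $x_{A}\leq x_{K}<\beta$ lying on or above $\ell$. This gives (2).
\end{proof}

\begin{proposition}\label{clear}
Let $A,B$ be roots with $x_{A}<x_{B}$. The dual spaces $\Ext^{1}_{X}(A,B)$ and $\Ext^{1}_{X}(B,A)$ vanish if and only if $[A,B]$ is clear.
\end{proposition}

\begin{proof}
Suppose that $[A,B]$ is clear, and take $p$ in its interior. By Lemma \ref{stable}, $B$ and $A[1]$ are non-isomorphic stable objects of the same phase. Hence $\Hom_{X}(B,A[1])=0$.

Suppose that $[A,B]$ is not clear. The roots violating this have bounded rank, so there are finitely many. Among those that maximize the gradient of the line to $A$, let $V$ be the closest to $A$. Then $[A,V]$ is clear. Take $p$ in its interior. The objects $A[1]$ and $V$ are stable of the same phase $\phi$, and $B$ has phase at most $\phi$. Since $\Hom_{X}(V,B)\neq0$ by \eqref{hom}, $B$ is not stable. Let $Q$ be a stable quotient of $B$ of minimal phase. It is spherical, and its phase is at most $\phi$.

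We claim that $Q$ has negative rank. Let $k=\dim\Hom_{X}(B,Q)$. Every map $B\to Q$ factors through the last Harder--Narasimhan factor of $B$, so $B\to Q^{\oplus k}$ is surjective in $\mathcal{A}_{\beta}$. Let $B'$ be its kernel. We have $\Hom_{X}(Q,B)=0$, since $B$ is simple and $Q$ is a proper quotient of it. Therefore $\chi_{X}(B,Q)\leq k$.

Assume that $r_{Q}>0$. The object $B'$ is an extension of a subsheaf of $B$ by $\mathcal{H}^{-1}(Q)^{\oplus k}$, so its slope is at most $x_{B}$. Hence $x_{Q}\geq x_{B}$. From $\operatorname{Im}Z_{p}(B')\geq0$ we get $kr_{Q}(x_{Q}-\beta)\leq r_{B}(x_{B}-\beta)$. By \eqref{chi}, it follows that
$$k\leq r_{B}/r_{Q}<\chi_{X}(B,Q),$$
a contradiction. This proves the claim.

Now $\chi_{X}(Q,A[1])>0$, so there is a nonzero map $Q\to A[1]$ or $A[1]\to Q$. A nonzero map of the second kind is an isomorphism by stability. In both cases $\Hom_{X}(Q,A[1])\neq0$, and therefore $\Ext^{1}_{X}(B,A)\neq0$.
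\end{proof}

\begin{proposition}\label{mutation}
Let $A,B$ be roots with $x_{A}<x_{B}$, and let $K=\rho_{A}(B)$. If $[K,A]$ and $[A,B]$ are clear, then there is an exact sequence
$$0\longrightarrow K\longrightarrow\Hom_{X}(A,B)\otimes A\overset{ev}{\longrightarrow}B\longrightarrow0.$$
\end{proposition}

\begin{proof}
The three roots are collinear. Take $p$ in the interior of $[K,A]$. By Lemma \ref{stable}, $K[1]$ and $A$ are stable and $B$ is semistable, all of the same phase. So $ev$ is injective in the abelian category of semistable objects of this phase. By Proposition \ref{clear} we have $\dim\Hom_{X}(A,B)=\chi_{X}(A,B)$, so the cokernel $C$ has the same Mukai vector as $K[1]$. Then $\chi_{X}(K[1],C)=2$, and there is a nonzero map between $K[1]$ and $C$ in one of the two directions. It is an isomorphism, because $K[1]$ is stable and the central charges agree.
\end{proof}

\section{Extension from the $K3$ surface}\label{extension}

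In this section we pass from $X$ to $Y$. We first translate very strong collections into chords.

\begin{lemma}\label{descend}
Let $F,G$ be vector bundles on $Y$, and let $p\in\{0,1\}$. If $\Ext^{p}_{X}(F|_{X},G|_{X}(-kL))=0$ for all $k\geq0$, then $\Ext^{p}(F,G)=0$.
\end{lemma}

\begin{proof}
By \eqref{les}, $\Ext^{p}(F,G)$ is a quotient of $\Ext^{p}(F,G(-kL))$ for every $k\geq 0$. The latter vanishes for $k\gg0$.
\end{proof}

For a bundle $F$ on $Y$ we write $x_{F}$ for the slope of $F|_{X}$. If $F$ and $G$ restrict to roots, then \eqref{hom} and Lemma \ref{descend} give
\begin{equation}\label{homY}
x_{F}>x_{G}\ \Longrightarrow\ \Hom(F,G)=0.
\end{equation}

\begin{lemma}\label{dictionary}
\leavevmode
\begin{enumerate}
\item Vector bundles $E_{1},\dots,E_{m}$ on $Y$ form a very strong exceptional collection if and only if they restrict to roots $S_{1},\dots,S_{m}$ such that $x_{S_{1}}<\dots<x_{S_{m}}<x_{S_{1}}+1$ and all chords between the roots $S_{i}+k$, $k\in\ZZ$, are clear.
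\item An exceptional bundle $E$ is very strong if and only if $\Ext^{1}(E,E(L))=0$.
\item If $E$ is a very strong bundle and $E'$ is a vector bundle with $E'|_{X}\cong E|_{X}$, then $E'\cong E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that the collection is very strong. By \eqref{les} and Serre duality, $\Ext^{1}_{X}(S_{i},S_{j}+k)=0$ for all $i,j$ and all $k\geq0$. In the same way $\Ext^{2}_{X}(S_{i},S_{j})=0$ for $i<j$, and $\Ext^{2}_{X}(S_{m},S_{1}+1)=0$. Now apply Proposition \ref{clear} and \eqref{hom}.

Conversely, Proposition \ref{clear} and Lemma \ref{descend} give $\Ext^{1}(E_{i},E_{j}(kL))=0$ for all $i,j$ and all $k\in\ZZ$. By Serre duality the same holds for $\Ext^{2}$. For $k\geq0$, the space $\Ext^{3}(E_{i},E_{j}(kL))$ is dual to $\Hom(E_{j}((k+1)L),E_{i})$, which vanishes by \eqref{homY}. Finally, \eqref{homY} gives $\Hom(E_{j},E_{i})=0$ for $i<j$, and shows that $\Hom(E_{i},E_{i})$ injects into $\Hom_{X}(S_{i},S_{i})=\CC$.

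(2) Let $S=E|_{X}$. If $\Ext^{1}(E,E(L))=0$, then $\Ext^{1}_{X}(S,S+1)=0$ by \eqref{les}. So $[S,S+1]$ is clear, and Lemma \ref{chain} and (1) apply. The converse holds by definition.

(3) This is essentially \cite[Theorem 1.2]{Pol11}. By Lemma \ref{descend}, $\Ext^{1}(E,E'(-L))=0$. So the isomorphism on $X$ lifts to a map $E\to E'$, whose determinant is a nonzero section of $\OO_{Y}$.
\end{proof}

By (1), rotations and twists of very strong collections are very strong.

\begin{lemma}\label{free}
Let $F$ be a reflexive sheaf on $Y$ that is locally free along $X$. If $\Ext^{1}_{X}(F|_{X},F|_{X}(kL))=0$ for all $k\in\ZZ$, then $F$ is locally free.
\end{lemma}

\begin{proof}
Let $\mathcal{G}=\mathcal{E}nd(F)$. By assumption $\mathrm{H}^{2}(\mathcal{G}((k-1)L))\to \mathrm{H}^{2}(\mathcal{G}(kL))$ is injective for all $k$, so these groups all vanish by Serre vanishing. For $k\ll0$, the dual of $\mathrm{H}^{2}(\mathcal{G}(kL))$ is $\mathrm{H}^{0}(\mathcal{E}xt^{1}(\mathcal{G},\omega_{Y})(-kL))$. Hence $\mathcal{E}xt^{1}(\mathcal{G},\omega_{Y})=0$. As $\mathcal{G}$ is reflexive on a smooth threefold, it is locally free. A reflexive module over a regular local ring whose endomorphism module is free is itself free \cite[Theorem 4.4]{AG60}.
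\end{proof}

The obstructions to extending a root $B$ to the infinitesimal neighborhoods of $X$ lie in the groups $\Ext^{2}_{X}(B,B-k)$ with $k\geq 1$, which never vanish. We avoid them by extending $B$ as a quotient of a bundle that already lives on $Y$.

\begin{proposition}\label{extend}
Suppose that $L$ is very ample. Let $W$ be a vector bundle on $Y$, and let $0\to K\to W|_{X}\to B\to0$ be an exact sequence of vector bundles on $X$ such that
$$\Ext^{1}_{X}(K,B(-kL))=0\ \text{ for all }k\geq1,\qquad\Ext^{1}_{X}(B,B(kL))=0\ \text{ for all }k\in\ZZ.$$
Then $B$ is the restriction of a vector bundle on $Y$.
\end{proposition}

\begin{proof}
The obstruction to lifting a locally free quotient of $W$ from the subscheme $kX$ to $(k+1)X$ lies in $\Ext^{1}_{X}(K,B(-kL))$. So $B$ extends to a vector bundle on the formal completion of $Y$ along $X$. By Grothendieck's effective Lefschetz theorem \cite[Theorem IV.1.5]{Har70}, every such bundle comes from a vector bundle on a Zariski neighborhood of $X$. Extend this to a reflexive sheaf on $Y$, and apply Lemma \ref{free}.
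\end{proof}

\section{Minimal partners}\label{partners}

In this section and the next we assume $\kappa\geq5$. The goal of this section is to include every very strong bundle in a very strong pair (Proposition \ref{partner}), and to bound the rank of the new member (Proposition \ref{smaller}).

\subsection{An integer attached to two roots}
For a root $S$ and a point $z=x+iy$ of the half plane, put $\Delta=x_{S}-x$ and
$$t(z,S)=\frac{\Delta-\Delta^{2}-y^{2}-y_{S}^{2}}{y\,y_{S}},\qquad g_{S}(z)=\rho_{S}(z+1).$$
If $z=A$ is a root, then $d=wr_{A}r_{S}\Delta$ is an integer, and
\begin{equation}\label{integer}
t(A,S)=nwd-\chi_{X}(A,S)=nwd-\frac{nd^{2}+r_{A}^{2}+r_{S}^{2}}{r_{A}r_{S}}.
\end{equation}
So $t(A,S)$ is an integer. The definition gives $t(A,S)=t(S,A+1)$. The pairs $(S,B)$ and $(\rho_{S}(B),S)$ have the same $d$ and the same $\chi_{X}$. Therefore
\begin{equation}\label{invariance}
t(A,S)=t(S,A+1)=t(g_{S}A,S).
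\end{equation}
If $t(A,S)\geq-1$, then $0<\Delta<1$. When $0<\Delta<1$, the root $S$ lies strictly below $[A,A+1]$ if and only if $\Delta(1-\Delta)+y_{A}^{2}>y_{S}^{2}$, that is, if and only if
\begin{equation}\label{convex}
t(A,S)>-2r_{S}/r_{A}.
\end{equation}

The next estimate is a descent of the kind used for the Markov equation \cite{Rud89}.

\begin{lemma}\label{markov}
Let $A,S$ be roots with $t(A,S)\geq-1$. If every root $g_{S}^{j}A$, $j\in\ZZ$, has rank at least $r_{S}$, then $t(A,S)\geq r_{S}\sqrt{\kappa}-3$.
\end{lemma}

\begin{proof}
By \eqref{invariance} we may assume that $A$ has the least rank in its orbit. Put $a=r_{A}$, $b=r_{S}$, $\lambda=a/b\geq1$ and $u=ab\sqrt{\kappa}\min(\Delta,1-\Delta)$. Then
$$t(A,S)=u\sqrt{\kappa}-\frac{u^{2}+a^{2}+b^{2}}{ab},$$
and the right hand side increases with $u$ for $0\leq u\leq ab\sqrt{\kappa}/2$.

The fraction equals $\chi_{X}(A,S)$ or $\chi_{X}(S,A+1)$, so it is at least $3$. This means $u^{2}\geq b^{2}(3\lambda-\lambda^{2}-1)$. If $\lambda\leq2$, we get $u\geq b$, and
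$$t(A,S)\geq b\sqrt{\kappa}-\lambda-2/\lambda\geq b\sqrt{\kappa}-3.$$

Both $\rho_{S}(A)=g_{S}^{-1}A+1$ and $\rho_{S}(A+1)=g_{S}A$ have rank at least $a$. By \eqref{rank}, $u^{2}+b^{2}\geq a^{2}$. If $\lambda\geq2$, we get
$$t(A,S)\geq b\sqrt{\kappa}\sqrt{\lambda^{2}-1}-2\lambda\geq b\sqrt{\kappa}+2\big(\sqrt{\lambda^{2}-1}-1\big)-2\lambda\geq b\sqrt{\kappa}-3,$$
using $b\sqrt{\kappa}\geq2$ and $\sqrt{\lambda^{2}-1}\geq\lambda-\frac12$.
\end{proof}

\begin{corollary}\label{nonnegative}
No two roots have $t(A,S)=-1$. If $(F,E)$ is a very strong pair, then $t(F|_{X},E|_{X})\geq0$.
\end{corollary}

\begin{proof}
Among all roots occurring in a pair with $t=-1$, let $S$ have the least rank. By \eqref{invariance} we may take it to be the second member. Then Lemma \ref{markov} gives $-1\geq\sqrt{5}-3$, which is false.

If a very strong pair restricts to $(A,S)$, then \eqref{convex} holds for both $(A,S)$ and $(S,A+1)$ by Lemma \ref{dictionary}. Hence $t(A,S)>-2$, and so $t(A,S)\geq0$.
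\end{proof}

\subsection{The roots closest to the axis}
Fix a root $S$, and write $g=g_{S}$ and $t(z)=t(z,S)$. If we move the origin to $x_{S}$, then $g(z)=-y_{S}^{2}/(z+1)$. As an element of $\mathrm{SL}_{2}(\mathbb{R})$ this has trace $\pm r_{S}\sqrt{\kappa}$, so it is hyperbolic. Its axis is the semicircle $t=0$, of radius $R=(\frac14-y_{S}^{2})^{1/2}$. Let
$$I_{S}=\big(x_{S}-\tfrac12-R,\ x_{S}-\tfrac12+R\big)$$
be the interval between its fixed points. The points with $t\geq0$ are those on or below the axis, and their real parts lie in $I_{S}$. For such a point, still with $x_{S}=0$, we have $-1<x<0$ and
$$|z+1|^{2}\big(x-\operatorname{Re}g(z)\big)=x|z+1|^{2}+y_{S}^{2}(x+1)\leq(x+1)(x^{2}+x+y_{S}^{2})<0.$$
So if $A$ is a root with $t(A)\geq0$, the slopes of $g^{j}A$ increase strictly with $j$. They tend to the endpoints of $I_{S}$ as $j\to\pm\infty$.

The function $t$ is linear in the vector $(1,x,q)/y$, which represents $z$ in the hyperboloid model. Hence for an interior point $P$ of a geodesic segment with endpoints $P_{0},P_{1}$,
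\begin{equation}\label{mean}
t(P)=\lambda_{0}t(P_{0})+\lambda_{1}t(P_{1}),\qquad\text{where }\lambda_{0},\lambda_{1}>0\text{ and }\lambda_{0}+\lambda_{1}<1.
\end{equation}

There are roots below the axis, because roots accumulate at every real point. Indeed, for integers with $ad-nbc=1$, the vector $(a^{2}+nc^{2},(ab+cd)H,d^{2}+nb^{2})$ is a root. If $a>0$ and $b$ are fixed and $c\to\infty$, it tends to $b/(wa)$, and these limits are dense.

\begin{definition}
Let $t_{S}$ be the least non-negative value of $t$ on roots. A \emph{minimal partner} of $S$ is a root $A$ with $t(A)=t_{S}$.
\end{definition}

By \eqref{invariance}, $g$ permutes the minimal partners.

\begin{lemma}\label{axis}
If a root $A$ lies on the axis, then no root lies in the interior of $[A,gA]$.
\end{lemma}

\begin{proof}
Put $b=r_{S}$. The translation length $\tau$ of $g$ satisfies $2\cosh(\tau/2)=b\sqrt{\kappa}$. By \eqref{chi}, it suffices to show that $\chi_{X}(V,V')^{2}>\kappa b^{2}$ for any two distinct roots $V,V'$ on the axis. Let $k=wr_{V}r_{V'}|x_{V}-x_{V'}|$, a positive integer. On a semicircle of radius $R$ we have $\sinh\operatorname{dist}(V,V')=R|x_{V}-x_{V'}|/(y_{V}y_{V'})$. Hence
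$$\chi_{X}(V,V')^{2}-4=\frac{nk^{2}}{b^{2}}(\kappa b^{2}-4),$$
and we need $nk^{2}>b^{2}$. The left hand side is an integer and $b$ is prime to $n$, so $b$ divides $2k$.

If $b$ is odd, then $k\geq b$ and $n\geq2$, and we are done. If $b$ is even, then $n$ is odd. Moreover $n\neq3$, since $t(V)=0$ and \eqref{integer} would give $r_{V}^{2}+b^{2}\equiv0\pmod3$ with $r_{V}$ and $b$ prime to $3$. So $n\geq5$ and $nk^{2}\geq5b^{2}/4$.
\end{proof}

\begin{lemma}\label{empty}
Suppose that $[S-1,S]$ is clear, and let $A$ be a minimal partner of $S$. Then all chords between the roots $A+k$ and $S+k$, $k\in\ZZ$, are clear. So are the chords $[A-k,gA]$ for $k\geq0$.
\end{lemma}

\begin{proof}
Let $D$ be one of $[S-1,A]$, $[A,S]$ and $[A,gA]$. Suppose that a root $V$ lies on or above an interior point $P$ of $D$. By assumption $V$ lies strictly below an interior point $P'$ of $[S-1,S]$. We apply \eqref{mean} to $D$, to $[S-1,S]$, and to the vertical segment from $P$ to $P'$.

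Since $t(S-1)=t(S)=-2$, we get $-2<t(P')<0$, $t(P)>-2$, and then $t(V)>-2$. By Corollary \ref{nonnegative}, $t(V)\geq0$, and hence $t(V)\geq t_{S}$. If $t_{S}>0$, then \eqref{mean} gives $t(P)<t_{S}$ and $t(V)<t_{S}$, a contradiction. If $t_{S}=0$, then $t(P)\leq0$, which forces $V=P$ and $t(P)=0$. Then $D=[A,gA]$, contradicting Lemma \ref{axis}. So all three chords are clear.

As $t(A)\geq0$, the inequality \eqref{convex} holds for $(A,S)$ and $(S,A+1)$. Thus the chain $\dots,S-1,A,S,A+1,\dots$ has strictly increasing gradients, and the first claim follows from Lemma \ref{chain}.

On the complete geodesic through $A$ and $gA$, the function $t$ satisfies $t''=t$ and takes the same non-negative value twice. So it is non-negative everywhere, and this semicircle has radius at most $R<\frac12$. Its center is therefore greater than $x_{A}-\frac12$, and its gradient exceeds the gradient $2x_{A}-1$ of $[A-1,A]$. The second claim follows by applying Lemma \ref{chain} to $A-k,\dots,A-1,A,gA$.
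\end{proof}

Now we prove the two main results of this section.

\begin{proposition}\label{partner}
Let $E$ be a very strong bundle and $S=E|_{X}$. Every minimal partner $A$ of $S$ is the restriction of a unique vector bundle $F_{A}$ on $Y$. The pair $(F_{A},E)$ is very strong, and there is an exact sequence
$$0\longrightarrow F_{gA}\longrightarrow\Hom(E,F_{A}(L))\otimes E\overset{ev}{\longrightarrow}F_{A}(L)\longrightarrow0.$$
In particular, $(F_{gA},E)$ is the left mutation of the rotation of $(F_{A},E)$.
\end{proposition}

\begin{proof}
By Lemma \ref{empty} for $A$ and for $gA$, the chords $[gA,S]$ and $[S,A+1]$ are clear. Proposition \ref{mutation} gives an exact sequence
\begin{equation}\label{onX}
0\longrightarrow gA\longrightarrow\Hom_{X}(S,A+1)\otimes S\longrightarrow A+1\longrightarrow0.
\end{equation}
By Lemma \ref{empty} and Proposition \ref{clear}, $\Ext^{1}_{X}(gA,A+1-k)=0$ for $k\geq1$, and $\Ext^{1}_{X}(A,A+k)=0$ for all $k$. So $A+1$, and hence $A$, extends to $Y$ by Proposition \ref{extend}. By Lemmas \ref{empty} and \ref{dictionary}, the pair $(F_{A},E)$ is very strong and $F_{A}$ is unique.

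Since $\Ext^{*}(E,F_{A})=0$, \eqref{les} shows that $ev$ restricts to the surjection in \eqref{onX}. So its cokernel $T$ has finite length. Its kernel is reflexive, is locally free along $X$, and restricts to $gA$. By Lemma \ref{free} the kernel is $F_{gA}$. Both $F_{gA}$ and the cone of $ev$ lie in $E^{\perp}$, hence so does $T$. Therefore $T=0$.
\end{proof}

\begin{proposition}\label{smaller}
If $[S-1,S]$ is clear and $r_{S}\geq2$, then $S$ has a minimal partner of rank less than $r_{S}$.
\end{proposition}

\begin{proof}
Put $b=r_{S}$. The slopes of line bundles form the set $\frac1w\ZZ$, which does not contain $x_{S}$. So there is a line bundle $N$ such that $\Delta=x_{S}-x_{N}$ lies in $(0,1)$ and $\min(\Delta,1-\Delta)\leq\frac1{2w}$. As $N$ lies strictly below $[S-1,S]$, \eqref{convex} gives $t(N,S)=t(S-1,N)>-2/b\geq-1$. Hence
$$t_{S}\leq t(N,S)=b\big(\kappa\Delta(1-\Delta)-1\big)-\frac1b<b\gamma,\qquad\text{where }\gamma=\frac{(2w-1)\kappa}{4w^{2}}-1.$$
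In every case of \eqref{list} with $\kappa\geq5$ we have $\gamma\leq\sqrt{\kappa}-\frac32$. For $w=1$ this reads $(\sqrt{\kappa}-2)^{2}\leq2$, which holds for $5\leq \kappa\leq11$. For $w\geq2$ and $\kappa=8,12,16,20,27,32$, the values of $\gamma$ are $\frac12,\frac54,2,\frac{11}4,\frac{11}4,\frac52$. Therefore $t_{S}<b\sqrt{\kappa}-3$, and Lemma \ref{markov} gives the claim.
\end{proof}

\section{Main results}\label{results}

In this section we prove the following theorem.

\begin{theorem}\label{main}
Let $Y$ be of type \textup{I} or \textup{II}. Every collection equivalent to the standard one is, up to shifts, a very strong collection of vector bundles. Conversely, every very strong collection is a subcollection of such a collection.
\end{theorem}

For bundles that restrict to roots, we write $t(F,E)$, $t_{E}$ and $I_{E}$ for the invariants of the restrictions. We will determine the exceptional bundles in $E^{\perp}$ with slope in $I_{E}$ when $E$ is constructive. The basic inequality is the following.

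\begin{lemma}\label{DLP}
Let $E,F,F',G$ be exceptional bundles with $\Ext^{*}(E,G)=0$ and $x_{F}<x_{G}<x_{F'}$. Suppose there is an exact sequence $0\to F'\to E^{\oplus m}\to F(L)\to0$. Then $\chi(G,F)=\chi(F',G)\leq0$.
\end{lemma}

\begin{proof}
We have $\Ext^{p}(G,F)^{*}\cong\Ext^{3-p}(F(L),G)\cong\Ext^{2-p}(F',G)$. This vanishes for $p=3$, and by \eqref{homY} also for $p=0$ and $p=2$.
\end{proof}

We begin with type I.

\begin{proposition}\label{typeI}
Let $Y$ be of type \textup{I}, and let $E$ belong to a full exceptional collection of vector bundles. If $G\in E^{\perp}$ is an exceptional bundle with $x_{G}\in I_{E}$, then some full exceptional collection of vector bundles ends with $(G,E)$.
\end{proposition}

\begin{proof}
We use Theorem \ref{helix} throughout. Call a triple of bundles $(F_{1},F_{2},F_{3})$ a \emph{completion} if $(F_{1},F_{2},F_{3},E)$ is a full exceptional collection. One exists, by rotation. Given a completion, rotate the full collection and mutate $F_{1}(L)$ through $E$. The cone of the evaluation map is a shifted bundle of negative rank, by \eqref{rank}. So we get a completion $(F_{2},F_{3},F_{4})$ and an exact sequence
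$$0\longrightarrow F_{4}\longrightarrow E^{\oplus m}\longrightarrow F_{1}(L)\longrightarrow0.$$
This step can be reversed. Thus every completion extends to a sequence $(F_{i})_{i\in\ZZ}$ in which any three consecutive terms form a completion, and $F_{i+3}|_{X}=g(F_{i}|_{X})$ with $g=g_{E|_{X}}$. The slopes increase with $i$, and by Corollary \ref{nonnegative} they tend to the endpoints of $I_{E}$. It suffices to show that $G$ belongs to a completion.

Suppose it does not. By Lemma \ref{dictionary}(3), its slope differs from that of every member of a completion. So some completion begins with a pair $(P,Q)$ such that $x_{P}<x_{G}<x_{Q}$. Mutating its third member through $Q$ gives a completion $(P,M,Q)$. Both $(P,M)$ and $(M,Q)$ begin a completion, and $x_{G}$ lies between the slopes of one of these pairs. We replace $(P,Q)$ by that pair and repeat. The bundles $M$ obtained in this way have distinct slopes in a bounded interval, so their ranks are unbounded. Hence at some step
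\begin{equation}\label{big}
r_{M}>\max(r_{P},r_{Q},r_{G}).
\end{equation}

Since $P,M,Q$ generate $E^{\perp}$, we can write $[G]=b[M]-a[P]-c[Q]$. Then $a=-\chi(G,P)$ and $c=-\chi(Q,G)$. Extend $(P,M,Q)=(F_{1},F_{2},F_{3})$ to a sequence as above. Lemma \ref{DLP}, applied to $(F_{1},F_{4})$ and to $(F_{0},F_{3})$, gives $a,c\geq0$. Now restrict the relation
$$b[M]=[G]+a[P]+c[Q]$$
to $X$ and pair it with $M|_{X}$. By \eqref{chi} we get $b\geq1+a+c$. Comparing ranks contradicts \eqref{big}.
\end{proof}

For type II we need a consequence of Riemann--Roch.

\begin{lemma}\label{positive}
Let $E,F,G$ be exceptional bundles with $\chi(E,F)=\chi(E,G)=0$ and $0\leq t(F,E)\leq2$. Then $\chi(F,G)>0$.
\end{lemma}

\begin{proof}
A bundle with coordinates $(x,q)$ has $\mathrm{ch}_{1}/r=xL$ and $L\cdot\mathrm{ch}_{2}/r=\kappa q-1$. So for any two bundles $F,G$, Riemann--Roch takes the form
$$\frac{\chi(F,G)}{\kappa r_{F}r_{G}}=\varepsilon_{G}-\varepsilon_{F}+x_{G}q_{F}-x_{F}q_{G}+\frac{q_{F}+q_{G}}2-x_{F}x_{G},$$
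where the number $\varepsilon_{F}$ depends only on $F$. Translating the coordinate $z$ by a real number changes only the function $\varepsilon$. So we may assume that $x_{E}=0$ and $\varepsilon_{E}=0$. Put $h=y_{E}$, so that $q_{E}=h^{2}$. The assumptions give $\varepsilon=-h^{2}x-(h^{2}+q)/2$ for both $F$ and $G$. Hence
$$\frac{\chi(F,G)}{\kappa r_{F}r_{G}}=-x_{F}\,q_{G}+(q_{F}-x_{F}-h^{2})\,x_{G}+(q_{F}+h^{2}x_{F}).$$
We have $-x_{F}>0$ and $q_{G}>x_{G}^{2}$. So this is strictly greater than the quadratic polynomial in $x_{G}$ obtained by replacing $q_{G}$ with $x_{G}^{2}$. That polynomial has positive leading coefficient and discriminant
$$(q_{F}+x_{F}+h^{2})^{2}-4h^{2}y_{F}^{2}=h^{2}y_{F}^{2}\big(t(F,E)^{2}-4\big)\leq0,$$
so it is non-negative.
\end{proof}

\begin{proposition}\label{typeII}
Let $E$ be a very strong bundle with $t_{E}\leq2$, and let $A$ be a minimal partner of $E|_{X}$. The exceptional bundles in $E^{\perp}$ with slope in $I_{E}$ are exactly the bundles $F_{g^{j}A}$, $j\in\ZZ$. No two of them form an exceptional pair.
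\end{proposition}

\begin{proof}
Put $F_{j}=F_{g^{j}A}$, and let $G\in E^{\perp}$ be an exceptional bundle with slope in $I_{E}$. Choose $j$ with $x_{F_{j}}\leq x_{G}<x_{F_{j+1}}$. By Lemma \ref{positive}, $\chi(F_{j+1},G)>0$. By Lemma \ref{DLP} and Proposition \ref{partner}, this forces $x_{G}=x_{F_{j}}$. Then $G\cong F_{j}$ by Lemma \ref{dictionary}(3). Lemma \ref{positive} also gives $\chi(F_{i},F_{j})>0$ for all $i,j$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1}: Collections equivalent to the standard one are very strong.

In type I this follows from Theorem \ref{helix}. In type II, let $\mathcal{P}$ be the set of very strong pairs $(F,E)$ with $t(F,E)\leq2$. It is preserved by twists, rotations and their inverses. By Corollary \ref{nonnegative} and Proposition \ref{typeII}, every pair in $\mathcal{P}$ has the form $(F_{A},E)$ for a minimal partner $A$. By Proposition \ref{partner}, rotation followed by left mutation sends it to $(F_{gA},E)$, and so permutes $\mathcal{P}$. Hence $\mathcal{P}$ is closed under equivalence.

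Let $(F,\OO_{Y})$ be the standard pair. For $w=2$, \eqref{integer} gives $t(F,\OO_{Y})=n-2$ with $n=2,3,4$. In genus $6,7,8,9,10$ the root $\mathcal{U}|_{X}$ is
$$(2,-H,3),\quad(5,-2H,5),\quad(2,-H,4),\quad(3,-H,3),\quad(2,-H,5),$$
and $t(F,\OO_{Y})=0,2,1,2,2$ respectively. So $0\leq t(F,\OO_{Y})\leq2$ in all cases. The bundle $\OO_{Y}$ is very strong by Kodaira vanishing. By Propositions \ref{typeII} and \ref{partner}, the standard pair lies in $\mathcal{P}$.

\medskip\noindent
\textbf{Step 2}: If $(G,E)$ is a very strong pair and $E$ is constructive, then some collection equivalent to the standard one ends with $(G,E)$.

By Corollary \ref{nonnegative}, $x_{G}\in I_{E}$. In type I we apply Proposition \ref{typeI} and Theorem \ref{helix}. In type II, after a rotation there is a pair $(F,E)$ equivalent to the standard one. It lies in $\mathcal{P}$, so $t_{E}\leq2$. By Propositions \ref{typeII} and \ref{partner}, $(G,E)$ is equivalent to $(F,E)$.

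\medskip\noindent
\textbf{Step 3}: Every very strong bundle $E$ is constructive.

We use induction on the rank. Line bundles are twists of $\OO_{Y}$. If $r_{E}\geq2$, then by Propositions \ref{partner} and \ref{smaller} there is a very strong pair $(F,E)$ with $r_{F}<r_{E}$. By induction $F(L)$ is constructive. Now apply Step 2 to the pair $(E,F(L))$.

\medskip\noindent
\textbf{Step 4}: Longer collections.

Let $(E_{1},\dots,E_{m})$ be very strong. Steps 2 and 3 settle the case $m\leq2$. In type II we have $t_{E_{m}}\leq2$, since $E_{m}$ is constructive. So $m\leq2$, by Corollary \ref{nonnegative} and the last claim of Proposition \ref{typeII}.

In type I we have $m\leq4$. Suppose that $m\geq3$. By Step 2 there is a full collection of bundles $(F_{1},F_{2},E_{m-1},E_{m})$, and $E_{m-2}\in\langle F_{1},F_{2}\rangle$. This subcategory is the derived category of a generalized Kronecker quiver. Every exceptional object in it belongs, up to shift, to an iterated mutation of $(F_{1},F_{2})$ \cite{CB93}. So we may assume that $F_{2}=E_{m-2}$. If $m=4$, then $E_{1}\in\langle F_{1}\rangle$, and $E_{1}\cong F_{1}$.
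\end{proof}

\begin{corollary}\label{single}
Let $Y$ be of type \textup{I} or \textup{II}. An exceptional bundle $E$ on $Y$ is constructive if and only if $\Ext^{1}(E,E(L))=0$.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{dictionary}(2).
\end{proof}

\section{Threefolds of small degree}\label{smalldegree}

In this section $\kappa\leq4$. Here a line bundle obstructs the chord $[S,S+1]$ for every root $S$ of rank at least $2$.

\begin{theorem}\label{small}
Let $Y$ be of type \textup{III}. Every exceptional bundle $E$ on $Y$ with $\Ext^{1}(E,E(L))=0$ is a line bundle. The very strong collections on $Y$ are the twists of the subcollections of the standard collection.
\end{theorem}

\begin{proof}
The system $|L|$ has a smooth member $X$ \cite{IP99}. The forgetful map from deformations of $(Y,X)$ to deformations of the polarized surface $(X,H)$ is smooth \cite{Bea04}. So $(Y,X)$ has arbitrarily small deformations with $\Pic(X)=\ZZ H$. The bundle $E$ deforms with $Y$ because $\Ext^{2}(E,E)=0$, and the assumptions on $E$ are open conditions. Hence we may assume that $\Pic(X)=\ZZ H$.

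Let $S=E|_{X}$, and suppose that $r=r_{S}\geq2$. Then $x_{S}+e\in\ZZ$ for some $e\in(0,1)$, and $e=j/(wr)$ with $j$ prime to $r$. By Lemma \ref{dictionary}, the line bundle of slope $x_{S}+e$ lies strictly below $[S,S+1]$. This means
\begin{equation}\label{blocked}
e(1-e)>\frac1\kappa\Big(1-\frac1{r^{2}}\Big).
\end{equation}
Since $\kappa\leq4$, we get $|2e-1|<1/r$. Since $w\leq2$, the number $2e-1$ lies in $\frac1r\ZZ$. So $e=\frac12$, which forces $r=2$ and $w=1$. Now \eqref{blocked} gives $\kappa>3$, so $n=\kappa=4$. This is impossible, as $r$ is prime to $n$.

So very strong collections consist of line bundles. By Serre duality and Kodaira vanishing, $(\OO_{Y}(iH),\OO_{Y}(jH))$ is exceptional if and only if $0<j-i<w$, and every exceptional collection of line bundles is very strong. This gives the second claim.
\end{proof}

\end{document}
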